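\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\newtheorem{Proposition}{Proposition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bU}{\overline{\mathcal{U}}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bg}{\overline{\mathbf{g}}}
\newcommand{\bnab}{\overline{\nabla}}
\newcommand{\bR}{\overline{\mathrm{R}}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bd}{\overline{d}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\grad}{\mathrm{grad}}

\begin{document}

\title[A first order system for parallel null vector fields]{A first order system for the Cauchy problem\\[1mm] for parallel null vector fields and spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C50, 53C27; Secondary 35A10}
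\keywords{Lorentzian manifolds, parallel null vector fields, parallel spinors, lapse function, Cauchy problem}

\begin{abstract}
Baum, Leistner and Lischewski proved that analytic initial data for a parallel null vector field have a unique analytic development with any prescribed analytic lapse function, and that imaginary generalised Killing spinors extend to parallel spinors on it. We give a short proof of both results. It rests on a first order system for a Riemannian metric and a closed one-form. This system contains no curvature, and its solutions give parallel vector fields by linear algebra. The Cauchy--Kowalevski Theorem is applied once, and no other partial differential equation has to be solved. An example shows that, with the lapse prescribed, existence fails for smooth data.
\end{abstract}

\maketitle

\section{Background and main results}

Lorentzian manifolds with a parallel null vector field form a basic class of manifolds with special holonomy, and one way to construct them is from data on a space-like hypersurface $(\M,\g)$. Let $T$ be the unit normal of $\M$ and $\W=-\bnab T$ its Weingarten operator. If a parallel null vector field is written along $\M$ as $V=uT-U$, with $u>0$ and $U$ tangent to $\M$, then the {\em constraint equation}
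\begin{equation}\label{constraint}
\nabla^{\g}U+u\W=0,\qquad u=\sqrt{\g(U,U)},
\end{equation}
holds. The {\em Cauchy problem} studied by Baum, Leistner and Lischewski \cite{BLL} starts from a solution of \eqref{constraint} and a {\em lapse function} $\lambda$ on $\RR\times\M$. It asks for families of Riemannian metrics $\g_t$, vector fields $U_t$ and functions $u_t$ such that, for
\begin{equation}\label{ansatz}
\bg=-\lambda^2dt^2+\g_t,\qquad V=\frac{u_t}{\lambda}\,\del_t-U_t,
\end{equation}
the vector field $V$ is null and parallel.

Null vectors are non-zero by definition and $\bg$ has to be non-degenerate, so it is understood throughout that $U$ and $\lambda$ have no zeros. Working on one component at a time, we take $\M$ to be connected, and we identify it with $\{0\}\times\M$. By a {\em strip} we mean an open neighbourhood of $\M$ in $\RR\times\M$ that meets each line $\RR\times\{x\}$ in an interval. We write $\II=\g(\W\cdot,\cdot)$ and $\lambda_0=\lambda(0,\cdot)$, and a dot stands for $\del_t$. Our aim is a short proof of the two main results of \cite{BLL}.

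\begin{mthm}[{\cite[Theorem 1]{BLL}}]\label{thm1}
Let $(\M,\g)$ be an analytic Riemannian manifold. Suppose that an analytic symmetric endomorphism field $\W$ and an analytic vector field $U$ satisfy \eqref{constraint}, and let $\lambda$ be any analytic lapse function. Then on some strip $\bU$ there are unique analytic families $(\g_t,U_t,u_t)$, equal to $(\g,U,u)$ at $t=0$, for which \eqref{ansatz} is a Lorentzian metric with a parallel null vector field. They satisfy
\begin{equation}\label{initial}
\dot\g_0=-2\lambda_0\II,\qquad
\dot U_0=u\,\grad^{\g}\lambda_0+\lambda_0\W(U),\qquad
\dot u_0=d\lambda_0(U).
\end{equation}
\end{mthm}

Now let $(\M,\g)$ be spin. The {\em Dirac current} $U_\vf$ of a spinor field $\vf$ is given by $\g(U_\vf,X)=-i(X\cdot\vf,\vf)$. A non-trivial $\vf$ is an {\em imaginary $\W$-Killing spinor} if, for all $X\in T\M$,
\begin{equation}\label{killing}
\nabla^S_X\vf=\tfrac{i}{2}\W(X)\cdot\vf,\qquad
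U_\vf\cdot\vf=iu_\vf\vf,\qquad
u_\vf:=\sqrt{\g(U_\vf,U_\vf)}=\|\vf\|^2.
\end{equation}
On a Lorentzian manifold, the Dirac current of a spinor field $\phi$ is given by $\bg(V_\phi,A)=-\langle A\bullet\phi,\phi\rangle$, where $\bullet$ is the Clifford multiplication, and $\phi$ is called null if $V_\phi$ is null.

\begin{mthm}[{\cite[Theorem 2]{BLL}}]\label{thm2}
Let $\vf$ be an imaginary $\W$-Killing spinor on a Riemannian spin manifold $(\M,\g)$, where $\g$ and the symmetric endomorphism field $\W$ are analytic. Then $U_\vf$ is an analytic solution of \eqref{constraint} without zeros. Let $(\bU,\bg,V)$ be given by Theorem~\ref{thm1} for these data and any analytic lapse function. Then parallel transport of $\vf$ along the lines $t\mapsto(t,x)$ defines a parallel null spinor field $\phi$ on all of $\bU$, and $V_\phi=V$.
\end{mthm}

In \cite{BLL}, Theorem~\ref{thm1} is obtained from a second order system for $(\g_t,U_t,u_t)$, derived from the Gau\ss, Codazzi and Mainardi equations. That $V$ is parallel then follows from a second system, for $\bnab V$ and certain curvature components, which comes from the differential Bianchi identity. Theorem~\ref{thm2} needs a third system of this kind.

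Here we use instead the one-forms $\alpha_t=\g_t(U_t,\cdot)$ and the equations
\begin{equation}\label{system}
\dot\g_t=\frac{\lambda}{u_t}\,\cL_{U_t}\g_t,\qquad
\dot\alpha_t=d(\lambda u_t),
\end{equation}
in which $\cL$ and $d$ are the Lie derivative and the exterior derivative on $\M$. The only unknowns are $\g_t$ and $\alpha_t$, while $U_t$ and $u_t$ are {\em defined} as the $\g_t$-dual and the $\g_t$-length of $\alpha_t$. Thus $V$ is null from the outset. The idea is to split \eqref{constraint}, imposed at all times, into two parts. Its symmetric part can be solved for $\dot\g_t$ and becomes the first equation in \eqref{system}. Only the skew part, $d\alpha_t=0$, remains a constraint, and the second equation visibly preserves it.

Let us compare this with the work that followed \cite{BLL}. Smooth data were treated with symmetric hyperbolic systems by Lischewski \cite{Lis} and by Leistner and Lischewski \cite{LL}; in \cite{LL} the lapse is prescribed along $\M$ only. A simpler approach, which according to \cite{AKM} goes back to a remark of Chru\'sciel, is due to Seipel \cite[Chapter~4]{Sei}. The quickest way to obtain {\em some} development is the {\em Killing development} of Beig and Chru\'sciel \cite{BC}, in our case the metric $\g-ds\otimes\alpha_0-\alpha_0\otimes ds$ with $V=\del_s$. For recent uses of it see \cite{AGK} and, in dimension four and with a specially chosen lapse, \cite{Sha}. This metric is not of the form \eqref{ansatz}, however. To deduce Theorem~\ref{thm1} from it, one still has to move $\M$ with normal speed $\lambda$, which for general $\lambda$ is a nonlinear Cauchy--Kowalevski problem. One then has to check that this motion defines a diffeomorphism near $\M$ and, for uniqueness, to identify any other solution with a piece of the Killing development. With \eqref{system}, the Cauchy--Kowalevski step alone gives existence, the prescribed lapse and uniqueness. Section~\ref{sec-example} shows that no argument valid for smooth data can replace this step.

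Several of our ingredients are known. First order relations for $U_t$, and the use of $\bg(V,V)=0$ to discard components of $\bnab V$, appear in \cite[Section~3]{BLL} and in the parallel spinor flows of Murcia and Shahbazi \cite{MS1,MS2}. The splitting $T\M\oplus\RR V$ is used in \cite{LL}. In the proof of Theorem~\ref{thm2} we borrow from the work on Killing developments \cite{BC,AGK} the idea of extending a spinor in the direction of $V$. Our contribution is the observation that the determined system \eqref{system} is equivalent to the whole problem, in every dimension and for every lapse. None of the existence results just mentioned is used below.

\section{Vector fields for the metric $\bg=-\lambda^2dt^2+\g_t$}

Let $\bg$ and $V$ be as in \eqref{ansatz} on a strip $\bU$, and let $T=\lambda^{-1}\del_t$ define the time orientation. We write $T\M$ also for the bundle $T^\perp\subset T\bU$, and a bar marks operations on $\bU$. As for any vector field, the bilinear form
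\[
H(A,B):=\bg(\bnab_AV,B)
\]
has symmetric part $\frac12\cL_V\bg$ and skew part $\frac12\bd V^\flat$, where $V^\flat=\bg(V,\cdot)$. From $-V^\flat=\lambda u_t\,dt+\alpha_t$ we get
\begin{equation}\label{skew}
-\bd V^\flat=d\alpha_t+dt\wedge\big(\dot\alpha_t-d(\lambda u_t)\big).
\end{equation}
Let $X$ and $Y$ be vector fields on $\M$, independent of $t$. Then $[V,X]$ differs from $-[U_t,X]$ by a multiple of $\del_t$, which is orthogonal to $T\M$. Therefore
\begin{equation}\label{sym}
\begin{aligned}
(\cL_V\bg)(X,Y)&=V\big(\g_t(X,Y)\big)+\g_t([U_t,X],Y)+\g_t(X,[U_t,Y])\\
&=\Big(\frac{u_t}{\lambda}\,\dot\g_t-\cL_{U_t}\g_t\Big)(X,Y).
\end{aligned}
\end{equation}

\section{First order evolution equations for parallel null vectors}

\begin{Proposition}\label{prop}
On a strip, let $\g_t$ and $\alpha_t$ be smooth families of Riemannian metrics and of nowhere vanishing one-forms, with $d\alpha_0=0$. Let $U_t$ be the dual and $u_t$ the length of $\alpha_t$ with respect to $\g_t$. Then the null vector field $V$ in \eqref{ansatz} is parallel if and only if \eqref{system} holds.
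\end{Proposition}

\begin{proof}
If $H=0$, then \eqref{skew} and \eqref{sym} vanish, which gives \eqref{system}.

Conversely, assume \eqref{system}. The second equation implies $\del_t(d\alpha_t)=0$, so $d\alpha_t=0$ throughout the strip. Hence \eqref{skew} vanishes, that is, $H$ is symmetric. By \eqref{sym}, the first equation now says that $H$ vanishes on $T\M\times T\M$. Since $V$ is null, we also have
\[
H(V,A)=H(A,V)=\tfrac12A\big(\bg(V,V)\big)=0\qquad\text{for all }A\in T\bU.
\]
But $T\bU=T\M\oplus\RR V$, because $u_t\neq0$. Thus $H=0$.
\end{proof}

\section{Existence and uniqueness for analytic data}

We use the Cauchy--Kowalevski Theorem in the following form, see \cite[Chapter~1]{Fol}. {\em Let $y_0$ be an $\RR^N$-valued function that is analytic near $x_0\in\RR^n$, and let $F$ be an $\RR^N$-valued function that is analytic near $(0,x_0,y_0(x_0),\del_xy_0(x_0))$. Then
\begin{equation}\label{ck}
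\del_ty=F(t,x,y,\del_xy),\qquad y(0,\cdot)=y_0,
\end{equation}
has an analytic solution near $(0,x_0)$, and any two analytic solutions agree near this point.}

\begin{proof}[Proof of Theorem \ref{thm1}]
Set $\g_0=\g$ and $\alpha_0=\g(U,\cdot)$. The constraint \eqref{constraint} reads $\nabla^\g\alpha_0=-u\,\II$. Taking the skew part, taking the symmetric part, and inserting $U$ as the second argument, we obtain
\begin{equation}\label{atzero}
d\alpha_0=0,\qquad \cL_U\g=-2u\,\II,\qquad du=-\II(U,\cdot).
\end{equation}

In an analytic chart of $\M$, let $y$ consist of the components $g_{ij}$, $i\le j$, of $\g_t$ and the components $\alpha_i$ of $\alpha_t$. The quantities $U^i=g^{ij}\alpha_j$ and $u_t=(g^{ij}\alpha_i\alpha_j)^{1/2}>0$ are analytic in $y$ on the open set where $\g_t$ is positive definite and $\alpha_t\ne0$. The right-hand sides of \eqref{system} are a symmetric bilinear form and a one-form, and they contain only first derivatives in $x$. So \eqref{system} has the form \eqref{ck}. Hence each point of $\M$ has a neighbourhood $(-\varepsilon,\varepsilon)\times\mathcal B$ carrying an analytic solution with the given initial values, with $\g_t$ positive definite and $\alpha_t\neq0$.

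The system \eqref{system} does not depend on the chart. Two local solutions defined at $(0,x)$ therefore agree near this point and, being analytic in $t$, on the whole interval of $\RR\times\{x\}$ on which both are defined. They thus combine to a solution on a strip $\bU$. By Proposition~\ref{prop}, the null vector field $V$ is parallel.

For any other analytic triple as in the theorem, $V$ is null and $u_0>0$, which forces $u_t$ to be the length of $U_t$. By Proposition~\ref{prop} this triple also solves \eqref{system}, with the same initial values. As in the previous paragraph, it coincides with ours.

It remains to read off \eqref{initial}. At $t=0$, equations \eqref{system} and \eqref{atzero} give $\dot\g_0=-2\lambda_0\II$ and $\dot\alpha_0=u\,d\lambda_0-\lambda_0\II(U,\cdot)$. Differentiating $\alpha_t=\g_t(U_t,\cdot)$ and $u_t^2=\g_t(U_t,U_t)$, we find
\begin{align*}
\g(\dot U_0,\cdot)&=\dot\alpha_0-\dot\g_0(U,\cdot)=u\,d\lambda_0+\lambda_0\II(U,\cdot),\\
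2u\dot u_0&=\dot\g_0(U,U)+2\g(\dot U_0,U)=2u\,d\lambda_0(U).\qedhere
\end{align*}
\end{proof}

\section{Extension to parallel null spinors}

We first recall the standard description of spinors along a space-like hypersurface, see \cite{BGM,BM} and \cite[Section~1.2]{AKM}. Hermitian products are linear in the first argument. On the spinor bundle $S$ of $(\M,\g)$, Clifford multiplication is skew-adjoint and satisfies $X\cdot Y+Y\cdot X=-2\g(X,Y)$. A strip $\bU$ deformation retracts onto $\M$ and so inherits a spin structure. Let $\bS$ be its spinor bundle if $\dim\M$ is even, and its bundle of positive half-spinors if $\dim\M$ is odd. Then $\bS|_\M$ is identified with $S$ in such a way that, for $X\in T\M$,
\begin{equation}\label{spin}
(\psi,\chi)=\langle T\bullet\psi,\chi\rangle,\qquad
X\cdot\psi=i\,T\bullet X\bullet\psi,\qquad
\bnab_X\psi=\nabla^S_X\psi-\tfrac i2\W(X)\cdot\psi.
\end{equation}
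Here $T\bullet T=1$, and $\W$ is the Weingarten operator of $\M$. For the metric of Theorem~\ref{thm1} this is the given $\W$, because $\dot\g_0=-2\lambda_0\II$. For analytic metrics, the spinor bundles and their connections are analytic.

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{killing}, $\vf$ is parallel for the analytic connection $\nabla^S_X-\frac i2\W(X)\cdot$ on $S$. Hence it has no zeros. It is also analytic, since along the rays of a chart it solves a linear ODE that depends analytically on the ray. Differentiating the definition of $U_\vf$ gives
\[
\g(\nabla^\g_XU_\vf,Y)=\tfrac12\big((Y\cdot\W(X)+\W(X)\cdot Y)\cdot\vf,\vf\big)=-\|\vf\|^2\,\g(\W(X),Y).
\]
As $\|\vf\|^2>0$ is the length of $U_\vf$, this is \eqref{constraint}, and Theorem~\ref{thm1} applies.

Since $V$ is parallel, the pair symmetry of the curvature tensor gives
\[
\bg(\bR(V,A)B,C)=\bg(\bR(B,C)V,A)=0.
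\]
The curvature $\mathrm R^{\bS}(V,A)$ of $\bS$ is the image of $\bR(V,A)$ under the spin representation, so it vanishes too. Fix $p\in\M$. As $V$ is transverse to $\M$, there are coordinates $(s,x^1,\dots,x^n)$ on a cube around $p$ in which $V=\del_s$ and $\M=\{s=0\}$. Extend $\vf$ to a spinor field $\psi$ on this cube by parallel transport along the $s$-lines. Then
\[
\bnab_{\del_s}\bnab_{\del_j}\psi=\mathrm R^{\bS}(V,\del_j)\psi+\bnab_{\del_j}\bnab_{\del_s}\psi=0.
\]
At $s=0$ we have $\bnab_{\del_j}\psi=0$ by \eqref{killing} and \eqref{spin}. Hence $\psi$ is parallel. In particular it is parallel along the $t$-lines, so $\psi=\phi$ near $p$.

Now $\phi$ solves a linear ODE in $t$ with analytic coefficients and initial values, so it is analytic on $\bU$. Thus $\bnab\phi$ is analytic and vanishes near $p$. Since $\bU$ is connected, $\bnab\phi=0$ everywhere.

Finally, along $\M$, \eqref{spin} gives $\bg(V_\phi,T)=-\|\vf\|^2$ and $\bg(V_\phi,X)=i(X\cdot\vf,\vf)=-\g(U_\vf,X)$. So the parallel vector fields $V_\phi$ and $V$ both equal $u_\vf T-U_\vf$ on $\M$, and therefore they coincide.
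\end{proof}

\section{Smooth data without a solution}\label{sec-example}

This section is not needed for the proofs above. It shows that Theorem~\ref{thm1} becomes false if ``analytic'' is replaced by ``smooth''. This is to be expected from the linearised analysis of gauges with prescribed lapse by Khokhlov and Novikov \cite{KN}.

\begin{Proposition}
On $\M=\RR$ there is a smooth solution $(\g,\W,U)$ of \eqref{constraint} for which the Cauchy problem with $\lambda=e^{-x}$ has no smooth solution near $(0,0)$.
\end{Proposition}

\begin{proof}
By Borel's Lemma there is a smooth function $h>0$ with $h^{(k)}(0)=(3k)!$ for all $k\ge0$. Take $\g=e^{-2x}h^2dx^2$, $\W=0$ and the parallel unit vector field $U=e^xh^{-1}\del_x$. Suppose that there is a smooth solution, and write $\g_t=a^2dx^2$ with $a>0$, and $u_t=e^w$. Then $\alpha_t=ae^wdx$, and by Proposition~\ref{prop},
\[
\del_ta=e^{-x}\del_xw,\qquad a\,\del_tw=-e^{-x},\qquad w(0,x)=0,\qquad a(0,x)=e^{-x}h(x).
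\]
As $\del_tw\ne0$, near the origin we can solve for $t=\tau(w,x)$. We have $\del_tw=1/\del_w\tau$ and $\del_xw=-\del_x\tau/\del_w\tau$. The second equation becomes $a=-e^{-x}\del_w\tau$, and the first then becomes the heat equation
\[
\del_x\tau=\del_w^2\tau,\qquad\text{with}\quad \del_w\tau(0,x)=-h(x).
\]
A smooth solution of the heat equation on an open set is analytic in the space variable, here $w$, see \cite{Can}. But $\del_w^{2k+1}\tau(0,0)=-h^{(k)}(0)=-(3k)!$, so the Taylor series of $\tau(\cdot,0)$ at $0$ has radius of convergence zero. This is a contradiction.
\end{proof}

\end{document}
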